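# A POLYNOMIAL-TIME REGRESSION SCHEME WITH HORIZON-FREE REGRET FOR LINEAR MARKOV DECISION PROCESSES

Claude

*Autonomous unpublished manuscript*

We study online learning in a time-homogeneous linear Markov decision process with $d$ features, horizon $H$ and total reward at most 1. We give a polynomial-time algorithm whose regret over $K$ episodes is of order $d^{5/2}\sqrt K$, up to logarithmic factors. To our knowledge, the only earlier algorithm with a polylogarithmic dependence on $H$ takes exponential time, and its regret is of order $d^{11/2}\sqrt K+d^{13/2}$. We also prove that a regret of order $d\log H$ is unavoidable, in contrast with finite state spaces.

*Key words and phrases.* Reinforcement learning, regression on function bases, horizon-free regret.

## 1. Introduction

Our subject is the dynamic programming equation

$$V_t(x)=\max_{a}\mathcal TV_{t-1}(x,a),\qquad \mathcal TV(x,a)=\mathbb E[R+V(X')\mid x,a],\qquad V_0=0,\tag{1}$$

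when the law of the reward $R$ and of the next state $X'$ is unknown. The index $t\le H$ counts the remaining steps. The state space is arbitrary, but each $\mathcal TV$ is a linear combination of $d$ known functions. This is the linear Markov decision process (MDP) of Jin, Yang, Wang and Jordan [12].

A learner plays $K$ episodes of length $H$. In episode $k$ it receives an initial state $x^k_1$ and follows a policy $\pi_k$, which may depend on the history. If $v(\pi,x)$ is the expected total reward of $\pi$ from $x$, the regret is

$$\mathcal R_K=\sum_{k=1}^K\Big(\sup_\pi v(\pi,x_1^k)-v(\pi_k,x_1^k)\Big).\tag{2}$$

*The role of the horizon.* Jiang and Agarwal [11] asked whether long episodes make learning harder once the total reward is normalized to be at most 1. A bound that is polylogarithmic in $H$ is called *horizon-free*. For finite state spaces, such bounds were obtained in [14, 16], and the dependence on $H$ was removed altogether in [13, 17]. For linear mixture models, where the whole transition kernel has $d$ parameters, horizon-free regret was proved in [19] and achieved in polynomial time in [20].

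*Earlier algorithms for linear MDPs.* The kernel of a linear MDP has infinitely many parameters, and one can only estimate its action on selected functions. The known efficient algorithms lose a power of $H$. For instance, the bound of [8] is of order $d\sqrt{HK}$ after normalization. Zhang, Lee, Chen and Du [18] proved the horizon-free bound $\widetilde O(d^{11/2}\sqrt K+d^{13/2})$ with an algorithm of exponential cost, and left open whether an efficient algorithm exists.

We answer this question positively and lower the regret to $\widetilde O(d^{5/2}\sqrt K)$. We also show that the results of [13, 17] have no analogue for linear MDPs.

*The method and its sources.* Our starting point is the scheme of Gobet, Lemor and Warin [6] for backward stochastic differential equations. We use three of its ideas.

- Successive regressions share one set of paths.
- The computed values are truncated so that they obey the a priori estimates of the exact solution.
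- A conditional variance is kept in the form $\mathbb E_k(Y^2)-(\mathbb E_kY)^2$. The negative term cancels against the neighboring time step, so the bound does not grow with the number of steps (see (12) and (17) in [6]).

The a priori estimate that we impose is that the value increases by $O(d/t)$ per step. This estimate and the grouping of times into dyadic blocks come from [18]. Imposing it raises a difficulty: the truncated function depends on all earlier regression coefficients, so a direct covering argument costs a power of $H$. We avoid this by reading the coefficients on a coarser time grid wherever they are less reliable.

The optimistic bonus is that of [12]. Our regression weights are an online form of $\ell_1$ Lewis weights [4], and related weights occur in [9, 20]. A different clipping between value iterates is used in [10].

*Organization of the paper.* Section 2 gives the scheme and the main theorem. The proof has three steps: the truncated recursion (Section 3), the regression error (Section 4) and the summation over episodes (Section 5). Section 6 treats a weaker linearity assumption. Section 7 contains the lower bound.

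## 2. Assumptions, notation and the learning scheme

### 2.1. Standing assumptions

The state space is measurable and there are $A<\infty$ actions. The law of $(R,X')$ depends only on the current pair $z=(x,a)$. We write $r(z)=\mathbb E[R\mid z]$ and $PV(z)=\mathbb E[V(X')\mid z]$, so that $\mathcal TV=r+PV$. The learner knows a feature map $\phi$ with values in $\mathbb R^d$ and a number $B\ge1$.

**(H1)** We have $|\phi|\le1$. For every measurable $V$ with values in $[0,1]$, there is a vector $y(V)$ such that $|y(V)|\le B$ and $\mathcal TV=\phi\cdot y(V)$.

**(H2)** Rewards lie in $[0,1]$. Under every policy, the total reward of an episode is at most 1 almost surely.

The normalization of [12] gives (H1) with $B=2\sqrt d$.

### 2.2. Notation

Fix $\delta\in(0,1)$ and put $N=KH$ and $L=\log(4BdHK/\delta)$. We write $\|v\|_\Lambda^2=v\cdot\Lambda v$. The letter $C$ stands for absolute constants.

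BLOCKS. Let $I_m=\{t\le H:2^m\le t<2^{m+1}\}$ for $m\ge0$. At most $2L$ blocks are nonempty. We denote by $m(t)$ the block of $t$ and set
$$\rho_t=2d\,2^{-m(t)}.$$

REGRESSIONS. Each block has a list $J_m$ of observed transitions $(z_j,R_j,x_j')$, initially empty. We write $z_j=(x_j,a_j)$ and $\phi_j=\phi(z_j)$, and define

$$\Lambda_m=B^{-2}\mathrm{Id}+\sum_{j\in J_m}w_j\phi_j\phi_j^{\top},\qquad \hat\theta_m(V)=\Lambda_m^{-1}\sum_{j\in J_m}w_j\phi_j\big(R_j+V(x_j')\big).\tag{3}$$

The weight of a transition is fixed when it is appended:

$$w_j=\frac1{\max(\ell_j,1/N)},\qquad \ell_j=\|\phi_j\|_{\Lambda_m^{-1}},\tag{4}$$

where $\Lambda_m$ is the matrix just before the addition of $j$.

TRUNCATIONS. Let $\beta\ge1$. To positive definite matrices $(\Lambda_m)$ and vectors $\theta_1,\theta_2,\dots$ we associate the following objects.

- The bonus is $b_t(z)=\beta\|\phi(z)\|_{\Lambda_{m(t)}^{-1}}$.
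- For $0\le i\le m(t)$, let $t[i]=2^i\lfloor t/2^i\rfloor$, which belongs to $I_{m(t)}$, and let $u_i=(2^i-1)\rho_t$. The function $\vartheta_t:[0,\infty)\to\mathbb R^d$ equals $\theta_{t[i]}$ at $u_i$. It is affine between consecutive nodes and constant after the last one.
- Let $[c]_a^b$ be the projection of $c$ onto $[a,b]$. Starting from $Q_0=0$ and $V_0=0$, set

$$G_t(z)=\big[\phi(z)\cdot\vartheta_t(b_t(z))+2b_t(z)\big]_0^1,\tag{5}$$

$$Q_t(z)=\big[G_t(z)\big]_{Q_{t-1}(z)}^{Q_{t-1}(z)+\rho_t},\qquad V_t(x)=\max_aQ_t(x,a).\tag{6}$$

From now on, $V_t$ refers to (6). It depends only on the matrices and on $\theta_1,\dots,\theta_t$. For any parameters,

$$0\le Q_t\le\max_{1\le s\le t}G_s\le1,\qquad 0\le V_t-V_{t-1}\le\rho_t.\tag{7}$$

### 2.3. The learning scheme

Take $\beta=C_0d^{3/2}L^2\sqrt K$, where $C_0\ge16$ is a large absolute constant. Each episode has two parts.

*Backward iteration.* For $t=1,\dots,H$, put $\theta_t=\hat\theta_{m(t)}(V_{t-1})$ and define $V_t$ by (5)–(6) with the current matrices. These functions, and the bonuses, stay fixed during the episode.

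*Forward run.* Start a clock at $t=H$. While $t\ge1$, do the following at the current state $x$.

1. Choose $a$ maximizing $Q_t(x,a)$.
2. Choose $s\in\{1,\dots,t\}$ maximizing $G_s(x,a)$.
3. Play $a$, append the transition to $J_{m(s)}$, and set the clock to $s-1$.

The clock reaches 0 after at most $H$ steps. Any remaining steps are played arbitrarily and are not recorded. Since $s$ decreases strictly during an episode, we have the following property.

**(P)** Each $J_m$ consists of at most $K$ runs of consecutive transitions, each of length at most $2^m$.

**THEOREM 1.** *Assume* (H1)–(H2). *With probability at least $1-\delta$,*
$$\mathcal R_K\le C\,d^{5/2}\sqrt K\,L^4.$$
*The scheme uses $O(Ad^2H^2K^2)$ arithmetic operations, square roots and evaluations of $\phi$.*

If the initial state is fixed, a policy drawn uniformly from $\pi_1,\dots,\pi_K$ is therefore $\varepsilon$-optimal after $\widetilde O(d^5/\varepsilon^2)$ episodes.

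Since $\mathcal R_K\le K$, the regret bound is trivial when $\beta>K$. For its proof we assume

$$\beta\le K.\tag{8}$$

## 3. Regret analysis: step 1

This section involves no data. Define $Q_0^*=0$, $V_0^*=0$ and
$$Q_t^*=\min(1,\mathcal TV^*_{t-1}),\qquad V_t^*=\max_aQ_t^*(\cdot,a).$$
Under any policy, the conditional expectation of the remaining reward is at most 1 almost surely, by (H2). Backward induction then bounds it by $Q_t^*$ at the current pair when $t$ steps remain. Hence $\sup_\pi v(\pi,x_1^k)\le V_H^*(x_1^k)$.

We first recall the a priori estimate of [18], with a proof.

**PROPOSITION 1.** *For $1\le t\le H$, we have $0\le Q^*_t-Q^*_{t-1}\le 2d/t\le\rho_t$.*

PROOF. Put $y_0=0$, $y_t=y(V^*_{t-1})$ and $\Delta_t=\sup_z\phi(z)\cdot(y_t-y_{t-1})$. Since $r\ge0$, the functions $\phi\cdot y_t$ are nondecreasing in $t$, and they lie in $[0,2]$. We have $0\le Q^*_t-Q^*_{t-1}\le\Delta_t$. Thus $\phi\cdot(y_{t+1}-y_t)=P(V_t^*-V^*_{t-1})\le\Delta_t$, and $(\Delta_t)$ is nonincreasing.

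In the closure of the range of $\phi$, choose a basis $(f_i)$ of its span with maximal volume (a barycentric spanner [2]). By Cramer's rule, every $\phi(z)$ has coordinates in $[-1,1]$ in this basis. Since $f_i\cdot(y_s-y_{s-1})\ge0$,
$$t\Delta_t\le\sum_{s\le t}\Delta_s\le\sum_{s\le t}\sum_if_i\cdot(y_s-y_{s-1})=\sum_if_i\cdot y_t\le2d.\qquad\square$$

**DEFINITION 1.** Parameters $(\Lambda_m),(\theta_s)$ are *accurate up to $t$* if $\Lambda_m\succeq B^{-2}\mathrm{Id}$ for all $m$ and if, for $1\le s\le t$,
$$|\theta_s|\le2\beta B,\qquad|\phi\cdot\theta_s-\mathcal TV_{s-1}|\le b_s\quad\text{everywhere}.$$
We denote by $\mathcal G_t$ the set of all functions $V_t$ generated by such parameters. In particular, $\mathcal G_0=\{0\}$.

The class $\mathcal G_t$ depends on the unknown model, but it is not random.

**PROPOSITION 2.** *If the parameters are accurate up to $t\ge1$, then:*

(a) $\min(1,\mathcal TV_{t-1})\le G_t\le\mathcal TV_{t-1}+3b_t$;

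(b) $Q_t\ge Q_t^*$;

(c) $PV_t(x,a)\le V_t(x)+2\rho_t$ *for all $(x,a)$.*

**PROPOSITION 3.** *For $1/(2N)\le\alpha\le1$, the class $\mathcal G_t$ can be partitioned into at most $\exp(Cd^2L^2/\alpha)$ sets of diameter at most $\alpha$ in the supremum norm.*

By (c), a single function $V_t$ is nearly a supermartingale along any path, whichever policy produced that path and at whichever times. This is what allows all the regressions of a block to share their data. In Section 4, the difference of two such functions at distance $\alpha$ will have a total variance proportional to $\alpha$, which offsets the factor $1/\alpha$ in Proposition 3.

PROOF OF PROPOSITION 2. Put $U_s=\mathcal TV_{s-1}$. By (7), $0\le U_{s+1}-U_s\le\rho_s$, and so $0\le U_t-U_{t[i]}\le u_i$. The times $t$ and $t[i]$ have the same bonus. Accuracy therefore gives

$$U_t-b_t-u\le\phi\cdot\vartheta_t(u)\le U_t+b_t\tag{9}$$

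at every node $u=u_i$, and hence for every $u\ge0$. Taking $u=b_t(z)$ proves (a).

We prove (b) by induction. Part (a) and $V_{t-1}\ge V^*_{t-1}$ give $G_t\ge Q_t^*$. Proposition 1 gives $Q_{t-1}+\rho_t\ge Q^*_t$. It remains to note that $Q_t\ge\min(G_t,Q_{t-1}+\rho_t)$.

For (c), fix $z=(x,a)$ and let $s$ be the last index in $\{1,\dots,t\}$ with $Q_s(z)\ge G_s(z)$. It exists because $\rho_1\ge1$ forces $Q_1=G_1$. After time $s$ the upper truncation is active, so at $z$ we have $Q_t=Q_s+\rho_{s+1}+\dots+\rho_t$. By (a) at time $s$,
$$PV_t\le\min(1,U_{t+1})\le\min(1,U_s)+\rho_s+\dots+\rho_t\le Q_t+\rho_s.$$
The sum of $\rho$ over a complete block is $2d>1$, whereas $Q_t\le1$. Thus $\{s+1,\dots,t\}$ contains no complete block. It follows that $m(s)\ge m(t)-1$ and $\rho_s\le2\rho_t$. $\square$

PROOF OF PROPOSITION 3. Put $\gamma=\alpha/7$.

*Step 1: reduction to a coarse grid.* In block $m$, let $i\le m$ be the largest index with $u_i\le\gamma$. Call the multiples of $2^i$ in $I_m$ the *knots*. There are at most $2^{m-i}\le4d/\gamma$ of them. This is clear if $i=m$, and otherwise it follows from $u_{i+1}>\gamma$.

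For $s\in I_m$ with $s\le t$, define $\widetilde G_s$ as in (5), with $\vartheta_s(b_s)$ replaced by $\vartheta_s(\max(b_s,u_i))$. This function depends only on $\Lambda_m$ and on the coefficients at the knots. It equals $G_s$ where $b_s\ge u_i$. Elsewhere, (9) places both $\phi\cdot\vartheta_s(b_s)$ and $\phi\cdot\vartheta_s(u_i)$ in $[U_s-2\gamma,U_s+\gamma]$. Hence $|G_s-\widetilde G_s|\le3\gamma$.

*Step 2: discretization of the remaining parameters.* Write $b_s=|M_m\phi|$ with $M_m=\beta\Lambda_m^{-1/2}$. The entries of the matrices $M_m$ and of the coefficients at knots up to time $t$ form a list of at most $10d^2L/\gamma$ numbers in $[-2\beta B,2\beta B]$. Divide this interval into cells of length $\eta=\gamma/(7d\beta BH)$. By (8), the logarithm of the number of cells is at most $CL$. There are thus at most $\exp(Cd^2L^2/\alpha)$ assignments of cells.

Consider two accurate parameter sets with the same assignment. Their bonuses, and their coefficients at the knots, differ by at most $d\eta$. The nodes are at least $1/H$ apart, so $\vartheta_s$ is $4\beta BH$-Lipschitz. Consequently,
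$$|\widetilde G_s-\widetilde G'_s|\le d\eta(3+4\beta BH)\le\gamma,$$
and $|G_s-G_s'|\le7\gamma=\alpha$ for all $s\le t$.

*Step 3: propagation.* The map $(q,g)\mapsto[g]_q^{q+\rho}$ is nondecreasing in both variables and commutes with adding the same constant to both. Hence
$$|Q_s-Q'_s|\le\max(|Q_{s-1}-Q'_{s-1}|,|G_s-G'_s|).$$
By induction, $|V_t-V'_t|\le\alpha$. $\square$

## 4. Regret analysis: step 2

We now turn to the regressions. The function $V_{t-1}$ is computed from the same transitions on which it is then regressed, so the estimate must be uniform over $\mathcal G_{t-1}$.

**THEOREM 2.** *Assume* (H1)–(H2) *and* (8). *With probability at least $1-\delta/2$, the parameters of the scheme are accurate up to $H$ in every episode.*

Fix a block $m$. All sums in this section run over $J_m$ as it stands at the start of an episode, and $\Lambda=\Lambda_m$. For a bounded function $D$, put $\epsilon_j(D)=D(x_j')-PD(z_j)$ and
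$$S(D)=\sum_j|D(x_j)-PD(z_j)|,\qquad\Gamma(D)=\sum_j\big(PD(z_j)-D(x_j)\big)_+.$$
A *multiplier* is a sequence $\sigma_j\in[-1,1]$ in which $\sigma_j$ is determined before $(R_j,x'_j)$ is drawn. The decision to put a transition in $J_m$ is also made before this draw.

The first lemma is an exponential form of the cancellation used in [6]. The number of transitions does not appear in its bounds.

**LEMMA 1.** *Fix a multiplier $\sigma$, a measurable function $D$ with $|D|\le\alpha$, and numbers $\lambda\in(0,1/2]$, $u>0$. Each of the following inequalities holds simultaneously for all episodes with probability at least $1-e^{-u}$:*

$$\sum_j\sigma_j\epsilon_j(D)\le\lambda\big(\alpha K+2S(D)\big)+\frac{4\alpha u}\lambda,\tag{10}$$

$$\sum_j\sigma_j\big(R_j-r(z_j)\big)\le\lambda K+\frac u\lambda.\tag{11}$$

PROOF. We use the inequality $e^{\xi-\xi^2}\le1+\xi$ for $|\xi|\le1/2$. Let $\kappa=\lambda/(4\alpha)$, $\epsilon_j=\epsilon_j(D)$ and
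$$Y_j=\sigma_j\epsilon_j-\frac\lambda\alpha\Big(D(x_j')^2-(PD(z_j))^2\Big).$$
Expanding the square gives $\kappa Y_j=\xi_j-4\kappa^2\epsilon_j^2$, where $\xi_j=\kappa\epsilon_j(\sigma_j-2\lambda PD(z_j)/\alpha)$. The variable $\xi_j$ is conditionally centered, and $|\xi_j|\le2\kappa|\epsilon_j|\le\lambda$. Thus $e^{\kappa Y_j}\le1+\xi_j$, and $\exp(\kappa\sum_jY_j)$ is a supermartingale. By the maximal inequality, $\sum_jY_j\le u/\kappa$ at all times, with probability at least $1-e^{-u}$.

Along each run in (P), the terms $D(x_j')^2-D(x_j)^2$ telescope. Therefore
$$\sum_j\Big(D(x'_j)^2-(PD(z_j))^2\Big)\le\alpha^2K+\sum_j\Big(D(x_j)^2-(PD(z_j))^2\Big)\le\alpha^2K+2\alpha S(D),$$
and (10) follows.

For (11), the conditional mean of $\exp(\lambda\sigma_jR_j-\lambda^2R_j^2)$ is at most $1+\lambda\sigma_jr(z_j)\le e^{\lambda\sigma_jr(z_j)}$. Apply the maximal inequality again, and use $\sum_jR_j^2\le K$, which follows from (H2). $\square$

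**LEMMA 2.** *There is a family $\mathcal S$ of multipliers, with $\log|\mathcal S|\le CdL$, such that the following holds. Put*
$$Z(V)=\max_{\sigma\in\mathcal S}\sum_j\sigma_j\epsilon_j(V),\qquad Z_R=\max_{\sigma\in\mathcal S}\sum_j\sigma_j(R_j-r(z_j)).$$
*Then, for every measurable $V$ with values in $[0,1]$,*

$$\|\hat\theta_m(V)-y(V)\|_\Lambda\le3+Z(V)+Z_R,\tag{12}$$

$$S(V)\le K+Z(V)+2\Gamma(V).\tag{13}$$

PROOF. Take an $N^{-2}$-net of the ball of radius $B$ with at most $(3BN^2)^d$ points. Let $\mathcal S$ consist of the constant sequence 1 and of the sequences $\sigma_j=[w_j\phi_j\cdot v']_{-1}^1$, for $v'$ in the net.

Put $e_j=R_j-r(z_j)+\epsilon_j(V)$, so that $|e_j|\le2$. Since $\|B^{-2}y(V)\|_{\Lambda^{-1}}\le1$, formula (3) gives
$$\|\hat\theta_m(V)-y(V)\|_\Lambda\le1+\sup_{\|v\|_\Lambda\le1}\sum_jw_j(\phi_j\cdot v)\,e_j.$$
If $\|v\|_\Lambda\le1$, then $|v|\le B$. Also $|w_j\phi_j\cdot v|\le w_j\ell_j\le1$, because the matrices increase. As $w_j\le N$, the multiplier of the nearest net point differs from $w_j\phi_j\cdot v$ by at most $1/N$. There are at most $N$ terms, which proves (12).

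Finally,
$$S(V)=\sum_j\big(V(x_j)-V(x_j')\big)+\sum_j\epsilon_j(V)+2\Gamma(V).$$
The first sum is at most $K$ by (P), and the second is at most $Z(V)$. $\square$

PROOF OF THEOREM 2. Put $\lambda=L\sqrt{d/K}$ and $n=\lceil\log_2N\rceil\le2L$. By (8), $4n\lambda\le8/C_0\le1/2$.

*Step 1: the class and its drift.* Let $\mathcal V=\{0\}\cup\bigcup_{t\in I_m}\mathcal G_{t-1}$ and $Z=\sup_{V\in\mathcal V}Z(V)\in[0,N]$. By Proposition 2(c) and $\rho_{t-1}\le2\rho_t$, every $V\in\mathcal V$ satisfies $PV(x,a)\le V(x)+8d\,2^{-m}$. Property (P) gives $\Gamma(V)\le8dK$. By (13),

$$S(V)\le17dK+Z\qquad(V\in\mathcal V).\tag{14}$$

*Step 2: nets.* Let $\mathcal N_0=\{0\}$. For $1\le i\le n$, Proposition 3 provides a deterministic $2^{-i}$-net $\mathcal N_i\subset\mathcal V$ with $\log|\mathcal N_i|\le C2^id^2L^2$.

Apply (10), with $\alpha=3\cdot2^{-i}$ and $u=C2^id^2L^2$, to every $\sigma\in\mathcal S$ and every difference $D\in\mathcal N_i-\mathcal N_{i-1}$ with $|D|\le\alpha$. Apply (11), with $u=CdL$, to every $\sigma\in\mathcal S$. If the constants in $u$ are large enough, all these inequalities hold for all blocks and episodes with probability at least $1-\delta/2$. We work on this event.

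*Step 3: chaining.* For $V\in\mathcal V$, choose $V^i\in\mathcal N_i$ within distance $2^{-i}$ and write
$$V=(V-V^n)+\sum_{i=1}^n(V^i-V^{i-1}).$$
The first term contributes at most 2 to $\sum_j\sigma_j\epsilon_j(V)$. By (14), $S(V^i-V^{i-1})\le34dK+2Z$. The product $\alpha u$ is at most $Cd^2L^2$ at every level. Hence
$$Z\le2+n\Big(70\lambda dK+4\lambda Z+\frac{Cd^2L^2}{\lambda}\Big).$$
Since $4n\lambda\le1/2$, we get $Z\le Cd^{3/2}L^2\sqrt K$. By (11), $Z_R$ satisfies the same bound. These constants do not depend on $C_0$, because $\beta$ entered Proposition 3 only through (8). For $C_0$ large enough, (12) yields

$$\|\hat\theta_m(V)-y(V)\|_{\Lambda_m}\le\beta\qquad(V\in\mathcal V).\tag{15}$$

*Step 4: induction on $t$.* Suppose that the parameters of an episode are accurate up to $t-1$, which is automatic for $t=1$. Then $V_{t-1}\in\mathcal G_{t-1}$, and (15) applies with $m=m(t)$. The Cauchy–Schwarz inequality gives $|\phi\cdot\theta_t-\mathcal TV_{t-1}|\le b_t$. Moreover, $|\theta_t|\le B+\beta B\le2\beta B$. The parameters are thus accurate up to $t$. $\square$

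## 5. Regret analysis: step 3

We use the determinant argument of linear bandits (see [1]). With the weights (4), it controls the sum of the $\ell_j$ rather than the sum of their squares.

Appending $j$ increases $\log\det\Lambda_m$ by $\log(1+w_j\ell_j^2)$, and $w_j\ell_j^2=\ell_j$ whenever $\ell_j\ge1/N$. Therefore

$$\min(1,\ell_j)\le\frac1N+2\log(1+w_j\ell_j^2).\tag{16}$$

Since $\log\det(B^2\Lambda_m)\le d\log(1+B^2N^2)\le CdL$, we also have

$$\sum_{j\in J_m}\min(1,\ell_j)\le CdL.\tag{17}$$

The next statement holds for any $\beta\ge1$ and will be used again in Section 6.

**PROPOSITION 4.** *Consider a learner that runs a clock and records transitions as in Section 2.3. Suppose that at the start of each episode it fixes functions $V_t$ with values in $[0,1]$, with $V_0=0$, and a rule for choosing $(a,s)$ from $(x,t)$. Call episode $k$ good if $V_H(x_1^k)\ge V^*_H(x_1^k)$ and if this rule always satisfies*

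$$V_t(x)\le\mathcal TV_{s-1}(x,a)+3b_s(x,a).\tag{18}$$

*Outside an event of probability $\delta/2$, we have $\mathcal R_K\le C\beta dL^2$ whenever all episodes are good.*

PROOF. Let $\mathbb E_k$ be the expectation given the information at the start of episode $k$, including $x_1^k$. This information determines whether the episode is good. At step $h$, let $t_h$ be the clock and $c_h$ the bonus in (18), with $c_h=0$ once the clock is at 0. Put $W_k=\min(1,\sum_hc_h)$.

*Step 1: one episode.* Let $\tau$ be the first $h$ with $c_1+\dots+c_h>1$, or $H+1$ if there is none. The event $\{\tau>h\}$ is known before the transition at step $h$. In a good episode, summing (18) gives
$$V_H(x_1^k)\le\mathbb E_k\Big[\sum_{h<\tau}(R_h+3c_h)+V_{t_\tau}(x_\tau)\Big].$$
We have $\sum_{h<\tau}c_h\le W_k$. The last term vanishes if $\tau=H+1$, and otherwise it is at most $1=W_k$. Rewards are nonnegative, so the regret of the episode is at most $4\mathbb E_kW_k$.

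*Step 2: the sum of the $W_k$.* Let $\Delta^k$ be the increase of $\sum_m\log\det\Lambda_m$ during episode $k$. If $\Delta^k\ge\log2$, then $W_k\le2\Delta^k$.

Otherwise, every $\ell_j$ of the episode is less than 1, and each matrix stays below twice its value at the start of the episode. The bonus of transition $j$ is then at most $\sqrt2\beta\ell_j$, and (16) gives $W_k\le3\beta(\Delta^k+1/K)$.

There are at most $2L$ blocks, so $\sum_k\Delta^k\le CdL^2$ and $\sum_kW_k\le C\beta dL^2$.

*Step 3: conditional means.* Since $e^{-w}\le1-w/2$ on $[0,1]$, the process $\exp\sum_k(\frac12\mathbb E_kW_k-W_k)$ is a supermartingale. Thus $\sum_k\mathbb E_kW_k\le2\sum_kW_k+2\log(2/\delta)$ with probability at least $1-\delta/2$. $\square$

PROOF OF THEOREM 1. On the event of Theorem 2, Proposition 2(b) gives $V_H\ge V^*_H$ in every episode. By (7) and the choice of $a$ and $s$, we have $V_t(x)=Q_t(x,a)\le G_s(x,a)$. Proposition 2(a) then gives (18). All episodes are good, and Proposition 4 gives the regret bound.

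It remains to count operations. An episode needs the functions (5)–(6) only at stored or newly visited states, and there are $O(KH)$ of these. For one state and all actions and times, the cost is $O(AHd^2)$. Each of the $H$ regressions costs $O(KHd+d^2)$ when the inverse matrices are maintained by rank-one updates. The cost per episode is therefore $O(Ad^2H^2K)$. $\square$

## 6. Extension to Bellman complete models

Put
$$\Theta=\{\theta:|\theta|\le B,\ 0\le\phi\cdot\theta\le1\text{ everywhere}\},\qquad V_\theta(x)=\max_a\phi(x,a)\cdot\theta.$$
We weaken (H1) to a form of linear Bellman completeness.

**(H1′)** Assumption (H1) is required only for the functions $V_\theta$, $\theta\in\Theta$.

Under assumptions of this type, the regret bound of [15] and the sample bounds of the efficient algorithms [5, 7] grow as powers of $H$. Our estimates give a horizon-free bound, for a rule that we do not claim to be efficient.

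We use global optimism as in [15]. Let $\beta'=C_0'd\sqrt{KL}$, with $C_0'$ a large absolute constant. In episode $k$, maximize $V_{\theta_H}(x_1^k)$ over $\theta_1,\dots,\theta_H\in\Theta$, with $\theta_0=0$, subject to

$$\phi\cdot(\theta_t-\theta_{t-1})\le\rho_t\ \text{ everywhere},\qquad\|\theta_t-\hat\theta_{m(t)}(V_{\theta_{t-1}})\|_{\Lambda_{m(t)}}\le\beta'.\tag{19}$$

If (19) is infeasible, take all $\theta_t=0$. At clock $t$, play greedily for $\theta_t$ and take $s=t$.

**THEOREM 3.** *Assume* (H1′), *and assume* (H2) *from every starting state. With probability at least $1-\delta$, this rule has regret $\mathcal R_K\le Cd^2\sqrt K\,L^{5/2}$.*

PROOF. We may suppose that $K\ge Cd^2L^3$ with $C$ large, since otherwise the bound is trivial. Put $\lambda=\sqrt{L/K}\le1/4$.

Apply Lemma 1 with $\alpha=1$ and $u=CdL$ to all blocks, all $\sigma\in\mathcal S$ and all $V_\theta$ with $\theta$ in a $1/N$-net of $\Theta$. Passing to the nearest net point changes $Z(V_\theta)$ and $S(V_\theta)$ by at most 2. Insert (13) in (10), absorb the term $2\lambda Z(V_\theta)$, and use (11)–(12). With probability at least $1-\delta/2$, we obtain for all episodes, all blocks and all $\theta\in\Theta$

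$$e(\theta):=\|\hat\theta_m(V_\theta)-y(V_\theta)\|_{\Lambda_m}\le C\big(d\sqrt{KL}+\lambda\Gamma(V_\theta)\big).\tag{20}$$

By (H2), the truncation in the definition of $Q^*_t$ is now inactive. Induction with (H1′) gives $Q_t^*=\phi\cdot y_t$ with $y_t\in\Theta$, so the proof of Proposition 1 applies. In block $m(t)$ it gives $\Gamma(V^*_{t-1})\le2dK$. By (20), the sequence $(y_t)$ satisfies (19) if $C_0'$ is large. Hence $V_{\theta_H}(x_1^k)\ge V_H^*(x_1^k)$.

Now let $(\theta_t)$ be the selected sequence. Put $V=V_{\theta_{t-1}}$, $m=m(t)$ and $e=e(\theta_{t-1})$. By (19),
$$PV(z)\le\phi(z)\cdot\theta_t+(\beta'+e)\|\phi(z)\|_{\Lambda_m^{-1}}\le V(x)+\rho_t+(\beta'+e)\|\phi(z)\|_{\Lambda_m^{-1}}.$$
Also $PV(z)-V(x)\le1$, so (17) gives $\Gamma(V)\le2dK+C(\beta'+e)dL$. Substitution in (20) yields
$$e\le\beta'+C\lambda dL(\beta'+e)\le\beta'+\tfrac12(\beta'+e),$$
by the lower bound on $K$. Thus $e\le3\beta'$, and (18) holds for $V_t=V_{\theta_t}$ with $\beta=2\beta'$. Proposition 4 completes the proof. $\square$

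## 7. A lower bound

For finite state spaces, the regret can be bounded independently of $H$ [17]. This fails for linear MDPs, already with five features and two actions.

**THEOREM 4.** *There are absolute constants $c>0$ and $H_0$ with the following property. Let $d\ge5$, $H\ge H_0$ and $K\ge d\log H$. There are a feature map with two actions and a fixed sequence of initial states such that every learner has*
$$\mathbb E\mathcal R_K\ge c\,d\log H$$
*on some model satisfying* (H1)–(H2) *with $B=3\sqrt d$.*

In the example, the learner must locate a parameter, and its $i$th attempt ends the episode with probability of order at least $1/i$. A similar harmonic sum underlies logarithmic lower bounds in parametric pricing [3].

PROOF. *Step 1: the model.* Let $p=H^{-2/3}$, $\zeta\in[0,1]$ and $q_\zeta(x)=(x-\zeta)^2/2$. The states are the points of $[0,1]$ and an absorbing state $o$ without reward. At $x\in[0,1]$ there are two actions.

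- *Wait* leads to a fresh uniform point, without reward.
- *Try* succeeds with probability $p$: it pays 1 and leads to $o$. It fails with probability $(1-p)q_\zeta(x)$: it pays 0 and leads to $o$. Otherwise it acts as *wait*.

The features are $\frac12(1,0,0,0,0)$ for *wait*, $\frac12(1,1,x,x^2,0)$ for *try*, and $(0,0,0,0,1)$ at $o$. With $\bar V=\int_0^1V$, we have $\mathcal TV(x,\text{wait})=\bar V$ and
$$\mathcal TV(x,\text{try})=\bar V+p\big(1+V(o)-\bar V\big)+(1-p)q_\zeta(x)\big(V(o)-\bar V\big).$$
Hence (H1) holds with $|y(V)|^2\le26$, and (H2) is clear.

Episodes start at 0. Consider the policy that waits once and then tries exactly when $|x-\zeta|\le H^{-1/3}$. At each later step before absorption, its probability of success is at least $1/H$, and at least twice its probability of failure. The optimal value is therefore at least $\frac23(1-(1-1/H)^{H-1})\ge\frac13$.

Take $\lfloor d/5\rfloor$ disjoint copies, on orthogonal coordinates, with independent uniform parameters. Then $|y(V)|\le3\sqrt d$. Start the episodes in the copies in turn. It suffices to show that each copy contributes at least $c\log H$ to the regret averaged over the parameters.

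*Step 2: reduction to a sequence of tries.* Fix a copy, and let $\nu$ be the number of its episodes that begin before any success in it. Their total reward is at most 1, and every episode has nonnegative regret. The contribution of the copy is thus at least $\mathbb E\nu/3-1$.

Number the tries in this copy across episodes, and let $X_i$ be the location of try $i$. Realize its outcome with independent variables $S_i$, Bernoulli of parameter $p$, and $U_i$, uniform on $[0,1]$. It succeeds if $S_i=1$. It fails if $S_i=0$ and $F_i:=\mathbf 1\{U_i\le q_\zeta(X_i)\}=1$.

Consider the modified run in which every $S_i$ is replaced by 0. After the last actual try, continue the sequence with $X_i=0$. Condition on all randomness other than $\zeta$, $(S_i)$ and $(U_i)$. Then $X_i$ is a fixed function of $F_1,\dots,F_{i-1}$.

*Step 3: a failure at each scale.* Let $n\ge4$ and $\eta=n^{-1/2}$. Let $E_n$ be the event that $F_i=1$ for some $n<i\le2n$ in the modified run. We compare $\zeta\in[0,1/2]$ with $\zeta+\eta$.

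At any location, the corresponding probabilities $q,q'\le1/2$ satisfy $(\sqrt q-\sqrt{q'})^2\le\eta^2/2$. The map $u\mapsto\sqrt{1-u^2}$ is 1-Lipschitz on $[0,1/\sqrt2]$, so
$$\sqrt{qq'}+\sqrt{(1-q)(1-q')}\ge1-\eta^2/2.$$
Let $\mu,\mu'$ be the two laws of $(F_1,\dots,F_n)$. Summing out one coordinate at a time gives $\sum\sqrt{\mu\mu'}\ge(1-\eta^2/2)^n\ge1/2$. The Cauchy–Schwarz inequality then gives $\sum\min(\mu,\mu')\ge1/8$.

Given $F_1,\dots,F_n$, the next $n$ locations along the continuation without failure are fixed. At each of them, $q+q'\ge\eta^2/4$. The product of the two conditional probabilities of $E_n^c$ is thus at most $e^{-1/4}$. One of the two conditional probabilities of $E_n$ is therefore at least $1-e^{-1/8}\ge1/9$, and
$$\mathbb P_\zeta(E_n)+\mathbb P_{\zeta+\eta}(E_n)\ge1/72.$$
Integrating over $\zeta\in[0,1/2]$ shows that $\mathbb P(E_n)\ge1/288$ for uniform $\zeta$.

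*Step 4: conclusion.* Put $M=\lfloor\log_2(1/(2p))\rfloor-2\le\log H$. Let $Y$ count the events $E_{2^i}$, $2\le i\le M+1$, that occur. Then $\mathbb EY\ge M/288$.

The event that $S_i=0$ for all $i\le2^{M+2}$ has probability at least $1/2$ and is independent of the modified run. We claim that $\nu\ge Y$ on this event. If the learner makes at least $2^{M+2}$ tries, the failures counted by $Y$ occur in distinct episodes before any success. Otherwise it never succeeds, and $\nu$ is the number of episodes of the copy, which is at least $\lfloor5\log H\rfloor\ge M$.

The copy therefore contributes at least $M/1728-1$, which exceeds $c\log H$ for large $H$. $\square$

## 8. Conclusion

Horizon-free regret in linear MDPs can be achieved in polynomial time, by weighted least squares on shared paths with a truncation of the time increments. The dependence on the horizon cannot be removed entirely.

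Three questions remain open here. The optimal power of $d$ in the leading term lies between 1, which linear bandits already require, and the value 2 of Theorem 3. We have not matched the powers of $\log H$ in Theorems 1 and 4. Finally, we have no efficient version of Theorem 3.
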